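\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Nearly unique stable matchings]{On nearly unique stable matchings in unbalanced markets, with arbitrary capacities or arbitrary priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are $n$ students and some colleges, with $Q$ seats in all, and every member of either side ranks the whole opposite side uniformly at random. For colleges with one seat each, Ashlagi, Kanoria and Leshno proved that the slightest imbalance, $Q\neq n$, leaves almost every student with a single stable partner. We prove this for all capacities, however large or unequal: if $Q\ne n$, then the expected number of students with several stable colleges is $O(n/\log n)$, and this order is best possible. We also show that randomness of the long side cannot be dropped. If $n-k$ men have uniformly random lists, then the expected number of women with several stable husbands, maximized over the lists of the $n$ women, is exactly of order $n/k$ for $1\le k\le n^{1/10}$. So with one extra woman a positive fraction of the market may remain undetermined.
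\end{abstract}

\subjclass{60C05; 05C70, 91B68}
\maketitle

\section{Introduction and results}

In the college admissions problem there are $n$ students and $m$ colleges. College $j$ has $q_j\ge1$ seats, and $Q=\sum_jq_j$. Each student ranks all the colleges, and each college ranks all the students. A matching $\mu$ assigns students to colleges within the capacities. A pair $(i,j)$ blocks $\mu$ if student $i$ is unassigned or prefers $j$ to $\mu(i)$, and college $j$ has a vacancy or prefers $i$ to one of its students. A matching with no blocking pair is stable.

Gale and Shapley \cite{GS} proved that a stable matching exists. When the students apply, their algorithm delivers the stable matching $\mu_S$ that is best for every student. When the colleges make offers, it delivers the stable matching $\mu_C$ that is worst for every student. Neither outcome depends on the order of the proposals. All stable matchings assign the same students, and give each college the same number of students; see Gusfield and Irving \cite{GI} for these facts. Thus
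\[
D=\big|\{i:\mu_S(i)\ne\mu_C(i)\}\big|
\]
is the number of students with more than one stable college. It is the usual measure of the size of the core of the market.

Suppose that all the lists are uniformly random and independent. In the marriage case, $q_j\equiv1$ and $m=n$, a typical member has about $\log n$ stable partners, by Knuth, Motwani and Pittel \cite{KMP} and Pittel \cite{P92}. In real markets $D$ is a small fraction of $n$, as Roth and Peranson \cite{RP} observed. Two explanations of this are relevant here.

The first is that real lists are short. Immorlica and Mahdian \cite{IM} proved that the core is small when one side has random lists of bounded length and the other side has \emph{arbitrary} lists. Kojima and Pathak \cite{KP} extended this analysis to colleges with bounded capacities.

The second is that real markets are not exactly balanced. Ashlagi, Kanoria and Leshno \cite{AKL} proved that, in a marriage market with complete uniform lists on both sides, one extra member makes the fraction of members with several stable partners tend to zero. Cai and Thomas \cite{CT} gave a short proof of the accompanying advantage of the short side. Pittel \cite{P19} obtained sharp estimates of the ranks from integral formulas. By that method he also recovered the small core, for an imbalance of at least about $n^{1/2}$.

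The authors of \cite{AKL} suggest that matching markets in general should have small cores. Their theorem, however, has neither of the two features that make the first explanation widely applicable. This leaves two questions about complete lists.

\smallskip
{\bf (A)} Does an imbalance of one seat make the core small whatever the capacities are?

{\bf (B)} Does one extra member make the core small when only the short side is random, and the long side has arbitrary lists?
\smallskip

Colleges of small equal capacity are discussed in \cite{AKL}, and Ortega \cite{O} recently found the students' average rank in balanced markets with a fixed common capacity. Azevedo and Leshno \cite{AL} treat a fixed number of very large colleges. We know of no theorem covering general capacities. Concerning (B), Gimbert, Mathieu and Mauras \cite{GMM} proved that the core is small when the men's lists are uniform and the women's lists are close to a common order. The large cores of Rheingans-Yoo \cite{RY} arise from localized preferences.

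We answer both questions. The answer to (A) is yes: $\E[D]=O(n/\log n)$ whenever $Q\neq n$, with an absolute constant, and this order is attained (Theorem \ref{thm1}). The answer to (B) is no. With $k\le n^{1/10}$ extra members, the worst case of $\E[D]$ is of order $n/k$ (Theorem \ref{thm2}). Hence the core is small for all lists of the long side if and only if $k\to\infty$.

Throughout, $L=\log n$ and $n$ is large. The letters $c,C$ denote positive absolute constants, which may change from line to line. As in \cite{KMP}, an event holds \emph{quite surely} (q.s.) if it fails with probability $O(n^{-A})$ for every $A$. All estimates are uniform in the capacities.

\subsection{An integral formula for colleges with capacities}

Knuth \cite{K} expressed the probability that a given marriage is stable as a multiple integral. Pittel \cite{P89,P92} derived such formulas by conditioning on uniform labels, and we extend his derivation to capacities.

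Let $X_{ij},Y_{ij}$ be independent and uniform on $[0,1]$. Student $i$ ranks the colleges by increasing $X_{ij}$, and college $j$ ranks the students by increasing $Y_{ij}$. Suppose $Q>n$, so that every stable matching assigns all the students. Fix a matching $\mu$ that assigns them all. Let $J$ be its set of full colleges, and let $K=m-|J|\ge1$. Put
\[
x_i=X_{i,\mu(i)},\qquad y_j=\max_{i\in\mu(j)}Y_{ij}\ \ (j\in J),\qquad y_j=1\ \ (j\notin J),\qquad \sigma=\sum_{j\in J}y_j .
\]
A pair $(i,j)$ with $j\neq\mu(i)$ blocks exactly when $X_{ij}<x_i$ and $Y_{ij}<y_j$. Given $\mathbf x$ and $\mathbf y$, these events are independent. Therefore
\begin{equation}\label{int}
\Pp(\mu\text{ stable},\ \sigma\ge a)=\int\limits_{\substack{\mathbf x\in[0,1]^n,\ \mathbf y\in[0,1]^J\\ \sigma\ge a}}\ \prod_i\prod_{j\ne\mu(i)}(1-x_iy_j)\prod_{j\in J}q_jy_j^{q_j-1}\,d\mathbf x\,d\mathbf y .
\end{equation}

For unit capacities, large values of $\sigma$ are ruled out by the lower tail of the longest interval in a random partition of $[0,1]$; see \cite{P89} and \cite{P24}. Here a Dirichlet vector takes the place of that partition.

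\begin{lemma}\label{cut}
Let $Q>n$. Then q.s. no stable matching has both $K\le L$ and $\sigma\ge4n/L$.
\end{lemma}

\begin{proof}
Such a matching has $m\le n+L$, so there are $\exp(O(L^2))$ choices of $J$. Fix one. Put $N=\sum_{j\in J}q_j\le n$ and $s=\sigma+K$. The number of matchings with this $J$ is at most
\[
\frac{n!\,K^{n-N}}{(n-N)!\prod_{j\in J}q_j!}.
\]
Each $x_i$-integral in \eqref{int} is at most $\int_0^\infty e^{-x(s-1)}dx=1/(s-1)$.

Let $G_j$, $j\in J$, be independent Gamma variables with shapes $q_j$. Let $G=\sum_jG_j$ and $V_j=G_j/G$, so that the vector $V$ is independent of $G$. The substitution $y_j=\sigma v_j$ gives, for $g\ge0$,
\[
\int_{[0,1]^J}g(\sigma)\prod_{j}q_jy_j^{q_j-1}d\mathbf y=\frac{\prod_jq_j!}{(N-1)!}\int_0^{|J|}g(\sigma)\,\sigma^{N-1}\,\Pp\big(\max_jV_j\le\tfrac1\sigma\big)\,d\sigma .
\]
So the expected number of the matchings in question, with the given $J$, is at most
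\[
n\int_{4n/L\le\sigma\le|J|}\binom{n-1}{N-1}\frac{\sigma^{N-1}K^{n-N}}{(s-1)^n}\,\Pp\big(\max_jV_j\le\tfrac1\sigma\big)\,d\sigma .
\]
By the binomial theorem, the factor before the probability is at most $s^{n-1}/(s-1)^n\le e^{n/\sigma}\le n^{1/4}$. Also $\Pp(G\le2n)\ge1/2$, and each $G_j$ stochastically dominates a standard exponential variable. Hence
\[
\Pp\big(\max_jV_j\le\tfrac1\sigma\big)\le2\,\Pp\big(\max_jG_j\le\tfrac L2\big)\le2(1-n^{-1/2})^{|J|}\le2e^{-4\sqrt n/L}.
\]
This outweighs all the other factors, including the number of choices of $J$.
\end{proof}

\subsection{Two extensions of the proposal algorithm}

Further stable partners are found by restarting the algorithm with one forced rejection. This device comes from \cite{KMP}. The race between a return of the resulting chain and its absorption at a vacancy is used in \cite{IM,KP,AKL,CT}. We need two versions.

Suppose $Q>n$, and the students' applications have produced $\mu_S$. In the \emph{$j$-extension}, a full college $j$ loses one seat and rejects its worst student, and the applications resume. They stop at the first application to a college with a vacancy.

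Suppose $Q\le n$, and the colleges' offers have produced $\mu_C$. In the \emph{$i$-extension}, an assigned student $i$ rejects his college, as well as every later offer, and the offers resume. Exactly one seat is empty throughout. If $Q<n$, the offers stop when one of them reaches a student unassigned in $\mu_C$.

\begin{lemma}\label{det}
{\bf (a)} Let $Q>n$ and $i\in\mu_C(j)\setminus\mu_S(j)$. Then $j$ is full, $j$ prefers $i$ to its worst student in $\mu_S$, and $i$ applies to $j$ during the $j$-extension.

{\bf (b)} Let $Q\le n$. If, during the $i$-extension, $i$ gets an offer that he prefers to $\mu_C(i)$, then $\mu_S(i)\neq\mu_C(i)$. For $Q<n$ the converse holds too.
\end{lemma}

\begin{proof}
(a) Some student $h$ lies in $\mu_S(j)\setminus\mu_C(j)$, and he prefers $j$ to $\mu_C(h)$. By stability of $\mu_C$, college $j$ is full and prefers $i$ to $h$.

The $j$-extension ends with a stable matching $\nu$ of the market with the reduced capacity. Let $S$ be the set of students who strictly prefer $\nu$ to $\mu_C$, and let $B=\nu(S)$. Take $b\in B$ and $h\in S\cap\nu(b)$. In $\mu_C$, college $b$ is filled with students whom it prefers to $h$. By stability of $\nu$, it follows that $\mu_C(b)\setminus\nu(b)\subseteq S$. Hence
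\[
|S\cap\mu_C(b)|\ge q_b-|\nu(b)|+|S\cap\nu(b)|.
\]
Sum this over $b\in B$. The left sides add up to at most $|S|$, and the last terms add up to exactly $|S|$. So $|\nu(b)|=q_b$ for all $b\in B$, and $S\subseteq\mu_C(B)$. The first fact gives $j\notin B$, and then the second gives $i\notin S$. So $i$ has applied to $j$ by the end of the extension. He had not done so before it, since he prefers $\mu_S(i)$ to $j$.

(b) Stop at the first better offer, and let $i$ accept it. All seats are then filled. Each college has made offers to an initial segment of its list, and each student holds the best offer he has received. So the matching is stable.

For the converse, let $\nu$ be the outcome of the extension. It is stable in the market without $i$, and it fills all the seats. Let $B$ be the set of colleges whose worst student in $\nu$ is strictly better than their worst student in $\mu_S$. Take $h\in\nu(b)$ with $b\in B$. By stability of $\mu_S$, he likes $b'=\mu_S(h)$ at least as well as $b$. If $b'\neq b$, then by stability of $\nu$, college $b'$ prefers all of $\nu(b')$ to $h$, so that $b'\in B$. Thus $\nu(B)\subseteq\mu_S(B)$, and these two sets have the same size. Since $i\notin\nu(B)$, we get $\mu_S(i)\notin B$. Therefore college $\mu_S(i)$ has gone down its list at least as far as $i$. If $\mu_S(i)\neq\mu_C(i)$, this offer is better than $\mu_C(i)$, so it was made during the extension.
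\end{proof}

For $Q\le n$ we run the algorithm in continuous time, allowing redundant proposals as Wilson \cite{W} and Knuth \cite{K} do. Partition the colleges into \emph{groups}. Give each pair (student, group) an independent Poisson process of rate $1$, whose points carry independent uniform labels. At each moment one college with an empty seat is active, chosen by a fixed rule. Its own clock and the clock of its group advance at unit speed, and all other clocks stand still. When the group clock reaches a point of student $i$, the active college $j$ makes him an offer, and the label of the point serves as $X_{ij}$. If $j$ has already made an offer to $i$, the point is \emph{redundant} and is ignored.

Each offer goes to a uniformly random student among those not yet approached by that college. So this process is the algorithm run on uniformly random lists, whatever the groups are. In real time the students see independent Poisson processes of rate $1$.

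Put $k=n-Q$. The first run ends at the time $T$ when exactly $k$ students have had no offer. Thus
\begin{equation}\label{T}
T=\sum_{h=k+1}^n\frac{\xi_h}{h},\qquad \Pp(T>2L)\le \frac1n,
\end{equation}
where the $\xi_h$ are independent standard exponentials. Let $\F$ be the history of the first run. For $k\ge1$, the duration $Z$ of the $i$-extension is exponential with rate $k$, given $\F$.

Let $\Delta_j$ be the advance of the clock of college $j$ in the extension. Given $\F$, these advances do not depend on the remaining points of student $i$. Let $O_i$ be the set of colleges that made offers to $i$ in the first run. Let $x_i$ be the smallest label of those offers, with $x_i=1$ if there are none. Given $\F$ and the $\Delta_j$, the probability that $i$ gets a better offer is
\begin{equation}\label{better}
1-\prod_{j\notin O_i}\big(1-x_i(1-e^{-\Delta_j})\big).
\end{equation}
The probability that he gets any offer at all is at most $\E[1-e^{-Z}]=1/(k+1)$. This last bound does not use the labels. So, by Lemma \ref{det}(b),
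\begin{equation}\label{easy}
\E[D]\le\frac{n}{k+1}\qquad(k\ge1),
\end{equation}
even if the students' lists are arbitrary and fixed.

Call college $j$ \emph{small} if $q_j<n^{0.9}$, and \emph{large} otherwise.

\begin{lemma}\label{small}
Let $Q\le n$, and fix $i$. Consider the first run followed by the $i$-extension, up to real time $L^2$. Then q.s. every small college has a clock reading below $n^{-0.09}$, and has made at most $2n^{0.91}$ offers.
\end{lemma}

\begin{proof}
Call a point \emph{low} if its label is at most $L^{-2}$. Fix a small college $j$. By Chernoff's bound, q.s. at least $n/3$ students other than $i$ see no low point by time $L^2$. Also q.s. college $j$ meets at most $2n^{0.91}$ points before its clock reads $n^{-0.09}$. Stop the process if either estimate fails, if that reading is reached, or at time $L^2$.

Let $U$ count the students other than $i$ whose only low point so far was an offer from $j$. They all hold that offer, so $U\le q_j$. The count $U$ falls at rate at most $q_jL^{-2}$, so q.s. it falls at most $2n^{0.9}$ times. Hence it rises at most $3n^{0.9}$ times.

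While $j$ is active, however, $U$ rises at rate at least $(n/3-2n^{0.91})L^{-2}\ge n/(4L^2)$. So, outside an event of super-polynomially small probability, a reading of $n^{-0.09}$ entails at least $n^{0.91}/(5L^2)$ rises, which is too many. Finally, take the union over at most $n$ colleges.
\end{proof}

\subsection{Size of the core for arbitrary capacities}

\begin{theorem}\label{thm1}
Let all the lists be uniformly random and independent.

{\bf (i)} If $Q>n$, then $\E[D]\le4n/\log n+o(1)$.

{\bf (ii)} If $Q<n$, then $\E[D]\le Cn/\log n$.

{\bf (iii)} Suppose that $\max_jq_j<n^{0.9}$. If $Q=n-1$, then $\E[D]\ge cn/\log n$. If $Q=n$, then $\E[D]=(1-o(1))n$.
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm1}, part {\bf (i)}}

Reveal the students' lists and the labels $Y_{ij}$ only as the applications are made. Condition on the run that produces $\mu_S$, and let $J,K,y_j,\sigma$ refer to $\mu_S$. Fix $j\in J$.

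A student who applies during the $j$-extension has never applied to any of the $K$ colleges with vacancies. His next application is therefore at least $K$ times as likely to go to one of them as to $j$. So $j$ gets $r$ or more new applications with probability at most $(K+1)^{-r}$. Each of them has a fresh label, which is below $y_j$ with probability $y_j$. By Lemma \ref{det}(a), the conditional expectation of $|\mu_C(j)\setminus\mu_S(j)|$ is at most $y_j/K$. Summing over $j$,
\[
\E[D]\le\E[\sigma/K].
\]
We always have $\sigma\le n$. So, by Lemma \ref{cut}, q.s. $\sigma/K\le4n/L$. \qed

\subsubsection{Proof of Theorem \ref{thm1}, part {\bf (ii)}}

With a few huge colleges a typical student gets only a few offers, so the factor $x_i$ in \eqref{better} need not be small. In that case the extension spends most of its time at colleges that have nearly exhausted their lists, and produces few new offers. The argument below covers both effects at once.

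By \eqref{easy} we may assume that $k<L$. Then q.s. $T\ge L/2$, because about $\sqrt n$ students see no point by time $L/2$. So, for each $i$, outside an event of probability $O(1/n)$,
\begin{equation}\label{times}
L/2\le T\le2L,\qquad Z\le L.
\end{equation}

\emph{Step 1: the demand for each group.} Let the small colleges form one group, with index $0$, and let each large college form a group by itself. There are at most $n^{0.1}+1$ groups. For a vector $\mathbf t=(t_a)$ of group clock readings, define
\[
y_0=t_0,\quad \varphi_0(x)=e^{-xy_0};\qquad y_a=1-e^{-t_a},\quad\varphi_a(x)=1-xy_a\quad(a\ne0),
\]
and
\[
s=\sum_ay_a,\qquad I_0=\int_0^1\prod_b\varphi_b(x)\,dx,\qquad I_a=\int_0^1\prod_{b\neq a}\varphi_b(x)\,dx\quad(a\ne0).
\]
For a given student, consider all his points in group $0$ up to $t_0$, and his first point in each other group $a$ if it comes by $t_a$. The one with the smallest label is his \emph{ideal choice}. If there is none, we take its label to be $1$. For fixed $\mathbf t$:

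\begin{itemize}
\item the ideal choice lies in group $a$ with probability $p_a=y_aI_a$;
\item its label has mean $I_0$;
\item for $a\neq0$, its label times the indicator of no offer from $a$ has mean $e^{-t_a}I_a$.
\end{itemize}
The $p_a$ are demand functions in the sense of \cite{AL}.

The three corresponding sums over the students are q.s. within $n^{0.6}$ of their means, simultaneously for all $a$ and all $\mathbf t$ with coordinates in $[0,3L]$. Indeed, a grid of mesh $1/n$ has $\exp(O(n^{0.1}L))$ points. At each of them, Hoeffding's inequality bounds the probability of a deviation $n^{0.6}/2$ by $2\exp(-n^{0.2}/2)$. Also, q.s. every mesh interval of every group contains at most $L^2$ Poisson points. So rounding $\mathbf t$ to the grid changes each sum, and each mean, by $O(n^{0.1}L^2)$.

By Lemma \ref{small}, redundant points in group $0$ occur at rate at most $2n^{0.91}$. So q.s. there are $O(n^{0.91}L)$ of them by time $3L$. Every student other than $i$ who has no such point holds exactly his ideal choice.

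From now on, unprimed quantities refer to the end of the first run, and primed ones to the end of the $i$-extension. At both moments all seats are filled. Put $\eta=n^{-0.08}$. Then, outside an event of probability $O(1/n)$, we have \eqref{times} together with
\begin{gather}
\sum_a|p_a'-p_a|\le\eta,\label{dem}\\
\sum_hx_h\le n(I_0+\eta),\qquad\sum_{h:\,a\notin O_h}x_h\le n(e^{-t_a}I_a+\eta)\quad(a\neq0).\label{lab}
\end{gather}

\emph{Step 2: all the $y_a$ grow in proportion.} Put
\[
d_a=y_a'-y_a\ge0,\qquad\delta=\sum_ad_a,\qquad\lambda=\log\frac{1+s+\delta}{1+s}\le\frac{\delta}{1+s}.
\]
Let $\Phi$ be the product of the $\varphi_b$, with at most two large colleges omitted. Then $\Phi(x)\le e^{2-sx}$ on $[0,1]$, and $\Phi(x)\ge e^{-2sx}$ on $[0,1/2]$. So $\int_0^1\Phi\,dx$ and $\int_0^1x\Phi\,dx$ are of exact orders $(1+s)^{-1}$ and $(1+s)^{-2}$. Consequently both $I_a$ and $-\partial\log I_a/\partial y_b$ lie between $c/(1+s)$ and $C/(1+s)$. The only exception is that the derivative vanishes for $b=a\ne0$. Integrating along the segment from $\mathbf y$ to $\mathbf y'$, we obtain
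\begin{equation}\label{ratio}
c\lambda\Big(1-\frac{d_a}{\delta}\Big)\le\log\frac{I_a}{I_a'}\le C\lambda,
\end{equation}
where we may take $c\le1$.

Let $e_a=|p_a'-p_a|/I_a'$. Since $s'\le3L$, \eqref{dem} gives $\sum_ae_a\le CL\eta$. From $p_a=y_aI_a$ we have
\[
\big|d_a-y_a(I_a/I_a'-1)\big|\le e_a.
\]
Combine this with \eqref{ratio} and with $\lambda y_a\le\delta$. The result is
\begin{equation}\label{two}
c\lambda y_a-e_a\le2d_a,\qquad d_a\le y_a(e^{C\lambda}-1)+e_a.
\end{equation}

Next, $t_a'-t_a\ge d_at_a/y_a$, where $t_a/y_a$ is read as $1$ if $t_a=0$. For $a=0$ this is an equality. For $a\neq0$ it follows from $t_a'-t_a\ge e^{t_a}d_a$ and $y_ae^{t_a}\ge t_a$. Also $t_a/y_a\le1+t_a\le3L$. Summing over $a$ and using \eqref{two},
\[
2Z\ge c\lambda T-CL^2\eta .
\]
So $\lambda\le C\varepsilon$, where $\varepsilon=Z/L+L\eta\le2$. It follows that
\begin{equation}\label{inc}
\delta\le C(1+s)\varepsilon,\qquad d_a\le C\varepsilon\quad(a\ne0).
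\end{equation}

\emph{Step 3: summation over the students.} The probability \eqref{better} is at most $x_i\sum_{j\notin O_i}(1-e^{-\Delta_j})$. The small colleges contribute at most $d_0$ to this sum. A large college $a\notin O_i$ contributes $1-e^{-\Delta_a}=e^{t_a}d_a\le1$. So the small colleges, together with the large ones having $t_a\le1$, contribute at most $3\delta$.

Let $B$ be the set of the remaining large colleges. Each of them has $y_a>1/2$, so $|B|\le2s$. Now use \eqref{inc}, the bound $\E[\varepsilon\mid\F]\le2/L$, and concavity of the minimum. Apart from the exceptional event of Step 1, the conditional probability given $\F$ that $i$ gets a better offer is at most
\[
Cx_i\bigg(\frac{1+s}{L}+\sum_{a\in B\setminus O_i}\min\Big(1,\frac{e^{t_a}}{L}\Big)\bigg).
\]
The inequalities \eqref{lab} and $T\le 2L$ are determined by $\F$. When they hold, the sum of the last expression over $i$ is at most
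\[
Cn\bigg(\frac{(1+s)(I_0+\eta)}{L}+\sum_{a\in B}\Big(\frac{I_a}{L}+\eta\Big)\bigg)\le\frac{Cn}{L},
\]
since $I_a\le C/(1+s)$ and $s\le2L$. The exceptional events contribute $O(1)$ to $\E[D]$. Lemma \ref{det}(b) completes the proof. \qed

\subsubsection{Proof of Theorem \ref{thm1}, part {\bf (iii)}}

Stop the $i$-extension at real time $L^2$ if it is still running. With probability $1-O(1/n)$ we have $T\le2L$ and $|O_i|\le L^2$, and, by Lemma \ref{small}, all $\Delta_j<n^{-0.09}$. If, in addition, $\sum_j\Delta_j\ge1$, then \eqref{better} is at least
\[
1-\exp\Big(-\frac{x_i}{2}\sum_j\Delta_j\Big).
\]

Let $Q=n-1$. Since $e^{-2}>1/8$, q.s. at least $n/8$ students see no label below $1/L$ by time $2L$. At most one of them is unassigned. For each of the others, $Z\in[1,2]$ with conditional probability greater than $1/5$. By Lemma \ref{det}(b), $\E[D]\ge cn/L$.

Let $Q=n$. There is no unassigned student to end the extension, and q.s. no college exhausts its list by time $L^2$. So $\sum_j\Delta_j\ge L^2-2L$. Also $\Pp(x_i\le L^{-3/2})\le2L^{-1/2}+1/n$. Hence each student gets a better offer with probability $1-O(L^{-1/2})$. \qed

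\subsection{Arbitrary lists on the long side}

Consider a marriage market with $n$ women and $n-k$ men. The men's lists are uniformly random and independent. The women's lists are complete, and are fixed in advance. In our earlier terms the men are colleges with one seat each, and the women are the students. So $D$ counts the women with more than one stable husband. It equals the number of men with more than one stable wife.

\begin{theorem}\label{thm2}
{\bf (i)} For every $k\ge1$ and all lists of the women, $\E[D]\le n/(k+1)$.

{\bf (ii)} For $n$ large and $1\le k\le n^{1/10}$, there are lists of the women, at most $1+\log n$ of them distinct, such that $\E[D]\ge cn/k$.
\end{theorem}

Part (i) is \eqref{easy}, and is essentially the argument of \cite{IM}. The content of the theorem is that this simple bound cannot be improved.

By \eqref{T}, the first run lasts about $\log(n/k)$, so one expects a woman to have too many proposals for a new one to be her best. In our construction nearly all those proposals come from small tiers of men whom most women rank low. Each tier has its own group of admirers, of just the size that nearly stops its clock at the reading $1$. The extension then spends most of its time in the first few tiers, whose clocks have bounded readings.

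\begin{proof}[Proof of part {\bf (ii)}]
\emph{The lists.} Let $r=\lfloor\log(n/k)\rfloor$. Divide the women into types $0,\dots,r$, and the men into tiers $0,\dots,r$. For $1\le j\le r$, type $j$ has $w_j$ women and tier $j$ has $n_j$ men, where
\[
w_j=\lfloor2^{-j-1}n\rfloor,\qquad n_j=\lfloor(1-e^{-1})w_j\rfloor .
\]
The other $w_0\ge n/2$ women have type $0$, and the other men form tier $0$. A woman of type $j$ puts tier $j$ first, followed by the other tiers in increasing order. Within each tier, all the women use one fixed order. Note that
\[
w_j\ge2^{-j-2}n\ge\tfrac14n^{1-\log2}\ge\tfrac14n^{0.306}.
\]

\emph{Equations for the clocks.} Take the tiers as the groups, and ignore the labels. Let $\xi_{vj}$ be the first point of woman $v$ in group $j$. These are independent standard exponentials, and a first point is never redundant. For tier clock readings $\mathbf t$, let $N_j(\mathbf t)$ count the women $v$ for whom $j$ is the best tier with $\xi_{vj}\le t_j$. For fixed $\mathbf t$,
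\[
\E[N_j(\mathbf t)]=w_j(1-e^{-t_j})\big(1+\rho_j(\mathbf t)\big),\qquad\rho_j(\mathbf t)=\sum_{h\neq j}\frac{w_h}{w_j}\exp\Big(-\sum_{l\in A_{hj}}t_l\Big),
\]
where $A_{hj}$ is the set of tiers that type $h$ prefers to tier $j$. For $h\ne j$ this set contains $0,\dots,j-1$. Hence
\begin{equation}\label{rho}
\rho_j(\mathbf t)\le2^{j+2}\exp\big(-(t_0+\dots+t_{j-1})\big).
\end{equation}

We claim that q.s., for all $j$ and all $\mathbf t\in[0,3L]^{r+1}$,
\begin{equation}\label{conc}
\big|N_j(\mathbf t)-\E[N_j(\mathbf t)]\big|\le L^2\Big(\sqrt{\E[N_j(\mathbf t)]}+L^2\Big).
\end{equation}
Indeed, a grid of mesh $1/n$ has $\exp(O(L^2))$ points. At each of them, Bernstein's inequality bounds the probability of half this deviation by $2\exp(-cL^4)$. As in Step 1 above, rounding to the grid q.s. costs only $O(L^3)$.

Let $\mathbf t$ be the readings after the first run, and $\mathbf t'$ the readings after the extension for a married woman $v$. At both moments all the men are held. So $N_j(\mathbf t)=n_j$ and $N_j(\mathbf t')\in\{n_j,n_j+1\}$. Suppose that \eqref{conc} holds, and that
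\begin{equation}\label{good}
|T-r|\le3,\qquad 1/k\le Z\le2/k .
\end{equation}
Then, with $\eta=n^{-0.15}$, we have for $1\le j\le r$
\begin{equation}\label{eq}
(1-e^{-t_j})\big(1+\rho_j(\mathbf t)\big)=1-e^{-1}+O(\eta),
\end{equation}
and the same holds for $\mathbf t'$.

\emph{The first tiers have bounded readings.} By \eqref{eq}, $t_j\le t_j'\le1+O(\eta)$ for $j\ge1$. Since $\sum_jt_j=T\ge r-3$, it follows that $t_0+\dots+t_{j-1}\ge j-5$. So, by \eqref{rho},
\[
\rho_j(\mathbf t)\le4e^5(2/e)^j .
\]
Fix an absolute constant $b$ such that these bounds, summed over $j>b$, give at most $1/10$. Equation \eqref{eq} also implies $e^{-t_j}\le e^{-1}+\rho_j(\mathbf t)+O(\eta)$, whence $t_j\ge1-e\rho_j(\mathbf t)-O(\eta)$. Therefore
\begin{equation}\label{top}
t_0+\dots+t_b\le(r+3)-(r-b)+\frac e{10}+o(1)\le b+4 .
\end{equation}

\emph{The other tiers hardly move.} We have $\rho_j(\mathbf t')\ge e^{-Z}\rho_j(\mathbf t)$. Subtracting the two versions of \eqref{eq} gives
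\[
e^{-t_j}-e^{-t_j'}\le Z\rho_j(\mathbf t)+O(\eta)\qquad(j\ge1).
\]
Since $t_j'\le1+o(1)$, the left side is at least $(t_j'-t_j)/3$. So the clocks of the tiers $j>b$ advance by at most $0.3Z+O(\eta L)$ in all. As $\eta L=o(1/k)$, we conclude that
\begin{equation}\label{adv}
\sum_{j\le b}(t_j'-t_j)\ge\frac1{2k}.
\end{equation}

\emph{Counting the women.} Call a woman \emph{waiting} if she has type $0$, is married after the first run, and has had no proposal from the tiers $0,\dots,b$. By Chernoff's bound, q.s. at least $cn$ women of type $0$ have $\xi_{vj}>b+4$ for all $j\le b$. At most $k$ of them are unmarried. The derivation of \eqref{top} did not involve the extension. So, outside an event of super-polynomially small probability, $|T-r|\le3$ implies that at least $cn/2$ women are waiting.

By \eqref{T}, $|\E[T]-r|\le1$ and $\operatorname{Var}T\le1$. Hence $|T-r|\le3$ with probability at least $3/4$. Given $\F$, the second condition in \eqref{good} has probability $e^{-1}-e^{-2}>1/5$ for each married woman. Thus
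\[
\sum_v\Pp\big(v\text{ is waiting, and \eqref{adv} holds in her extension}\big)\ge cn .
\]
For a waiting woman, the first point she sees in any of the tiers $0,\dots,b$ is a proposal from a man whom she prefers to her husband. Given $\F$ and clock advances satisfying \eqref{adv}, she sees such a point with probability at least $1-e^{-1/(2k)}\ge1/(3k)$. By Lemma \ref{det}(b), she then has a second stable husband. So $\E[D]\ge cn/k$.
\end{proof}

{\bf Notes.} (1) In Theorem \ref{thm2} the random side must be the short one. Suppose instead that there are $k$ extra men, and that every woman ranks the same $k$ men last. Those men are never married, and what remains is a balanced market. If the women order the other men uniformly at random, the core is large for every $k$.

(2) The lists in Theorem \ref{thm2}(ii) depend on $k$ through the number of tiers. The theorem concerns the worst case, and does not assert that large cores are typical for correlated lists.

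(3) We have not treated markets with capacities on both sides. There a proposer may already be matched to the member with the vacancy, and then he cannot end the chain. Does an imbalance of one seat still make the core small for all capacities?

\end{document}
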